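\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathsf{P}}
\def\NP{\mathsf{NP}}
\def\coNP{\mathsf{coNP}}
\def\poly{\mathrm{poly}}
\def\supp{\mathrm{supp}}
\def\dft{\mathrm{def}}
\def\eps{\varepsilon}

\begin{document}
\title[On the shape of the polynomial hierarchy]{On the shape of the polynomial hierarchy:\\ an oracle that makes it look arithmetical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an oracle relative to which the polynomial hierarchy has the shape of the arithmetical hierarchy: it is infinite, and $\Delta_k^p=\Sigma_k^p\cap\Pi_k^p$ for every $k\geq 1$. This settles the oracle part of a problem of Fortnow. More generally, the set of levels at which the equality holds can be prescribed arbitrarily. Parts of the proof resemble two arguments by which Normann and Sanders bound the strength of partial functionals on sets with at most one element.
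\end{abstract}

\maketitle

\section{Introduction}\label{intro}
If membership in a set can be verified, and so can non-membership, can membership be \emph{decided}? In the arithmetical hierarchy the answer is positive at every level. By Post's theorem, a set that is both $\Sigma_k^0$ and $\Pi_k^0$ is computable in a $\Sigma^0_{k-1}$-set, and yet no two levels coincide (see \cite{Soa}). The corresponding statement for the polynomial hierarchy is
\begin{equation}\label{star}
\Delta_k^p=\Sigma_k^p\cap\Pi_k^p\neq\Sigma_k^p\qquad\text{for all } k\geq 1.
\end{equation}
Whether the polynomial hierarchy looks like the arithmetical hierarchy is the first item on Fortnow's list of favourite open problems \cite{For}. He points out that it probably does not, as factoring would then be easy, but that there is neither a refutation nor an oracle that makes the two look the same. We construct such an oracle, and in fact prove the following.

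\begin{thm}[Main theorem]\label{main}
For every $J\subseteq\{1,2,3,\dots\}$, there is an oracle $A$ such that for all $k\geq 1$:
\begin{itemize}
\item[(a)] $\Delta_{k+1}^A\not\subseteq\Sigma_k^A$, so the polynomial hierarchy is infinite relative to $A$;
\item[(b)] $\Delta_k^A=\Sigma_k^A\cap\Pi_k^A$ if and only if $k\in J$.
\end{itemize}
\end{thm}
If $J$ contains all levels, then \eqref{star} holds relative to $A$, so no relativising argument refutes \eqref{star}.

\smallskip

As to earlier work, oracles with an infinite hierarchy are due to Yao and H{\aa}stad \cite{Yao,Has}. Blum and Impagliazzo \cite{BI} use generic oracles to add $\P=\NP\cap\coNP$. Fortnow and Yamakami \cite{FY} show that this method stops at the first level: generic oracles separate $\Delta_k^p$ from $\Sigma_k^p\cap\Pi_k^p$ for all $k\geq2$. Together, these results give the case $J=\{1\}$. Buhrman et al.\ \cite{BFKRV} obtain a further collapse at the first level, making all total $\NP$ search problems easy while the hierarchy stays infinite. We know of no earlier oracle with an infinite hierarchy and $\Delta_k^p=\Sigma_k^p\cap\Pi_k^p$ for even one $k\geq 2$.

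\smallskip

Since genericity does not suffice, we write the answers to $\Sigma_k^p\cap\Pi_k^p$-questions into the oracle. The difficulty is that longer computations can read these answers, and their own answers are written down in turn. Each such round threatens to absorb one more quantifier, and thus to collapse the hierarchy.

\smallskip

The way around this has a parallel in Kleene's higher-order computability theory. Normann and Sanders \cite{NS} study the partial functional $\Omega_{\rm b}$, which decides whether a set with \emph{at most one element} is empty, and the partial functional $\Omega_1$, which finds the element of a singleton. They limit the power of these and related functionals by two arguments.
\begin{itemize}
\item \emph{Supports} (\cite[\S3.3]{NS}). A computation that inspects few points cannot tell the empty set from a singleton placed elsewhere.
\item \emph{Elimination} (\cite[\S3.4.2]{NS}). As long as its promise is kept, each answer of $\Omega_{\rm b}$ has both an existential and a universal definition. Calls to $\Omega_{\rm b}$ can therefore be removed by recursion on the computation tree, and $\Omega_{\rm b}+\exists^2$ computes no more reals than $\exists^2$.
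\end{itemize}
We hide each answer behind layers of random sets with at most one element. A quantitative support argument shows that removing one layer costs an observer one quantifier (Section \ref{cert}). When the last layer is gone, the exposed answer has two existential definitions, one for each value, and it is eliminated at no cost (Section~\ref{elim}). These two steps resemble the arguments in \cite{NS}, but rely on none of its theorems.

\smallskip

Finally, the required definitions are in Section \ref{prelim}, and the oracle is assembled in Section \ref{oracle}. Apart from the quantifier characterisation of the polynomial hierarchy, the proof is self-contained.

\section{Preliminaries}\label{prelim}
We fix our model of computation (Section \ref{model}), recall its translation into formulas (Section \ref{formulas}), and describe how a bit is stored in an oracle (Section \ref{blocks}).

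\subsection{The polynomial hierarchy}\label{model}
Our conventions are as follows.
\begin{enumerate}
\item[(I)] An oracle is a set $A\subseteq\{0,1\}^*$. We put $\Sigma_0^A=\P^A$, $\Sigma_{k+1}^A=\NP^{\Sigma_k^A}$ and $\Delta_{k+1}^A=\P^{\Sigma_k^A}$, and $\Pi_k^A$ consists of the complements of the sets in $\Sigma_k^A$.
\item[(II)] For $k\geq1$, a \emph{$\Sigma_k$-machine} consists of a deterministic oracle machine $M$ and polynomials $p\leq t$. It accepts $u$ relative to $A$ if
\[
\exists v_1\neg\exists v_2\neg\cdots\neg\exists v_k\,\big[M^A(u,v_1,\dots,v_k)\text{ accepts}\big],
\]
where the $v_i$ range over $\{0,1\}^{p(|u|)}$ and $M$ halts within $t(|u|)$ steps for every oracle.
\end{enumerate}
Relative to any $A$, the $\Sigma_k$-machines accept exactly the sets in $\Sigma_k^A$ (\cite{Sto,Wra}). A \emph{$\Delta_{k+1}$-machine} is a deterministic polynomial-time machine whose queries are answered by a $\Sigma_k$-machine, or by the oracle itself if $k=0$.

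\subsection{Formulas and decision trees}\label{formulas}
A \emph{term} is a consistent conjunction of literals. A \emph{DNF} is a finite disjunction of terms, and its \emph{width} is the largest number of literals in a term.

\begin{defi}[Formulas]
A \emph{$\Sigma_1$-formula} is a DNF. A \emph{$\Sigma_{k+1}$-formula} is a disjunction of negations of $\Sigma_k$-formulas. The \emph{size} of a formula is the number of DNFs at its bottom, and its \emph{width} is their largest width.
\end{defi}
As in \cite{FSS}, we treat each string as a Boolean variable that records its membership in the oracle. Acceptance of $u$ by a $\Sigma_k$-machine is then expressed by a $\Sigma_k$-formula of width at most $t(|u|)$ and size at most $2^{kt(|u|)}$, in strings of length at most $t(|u|)$.

\smallskip

The next lemma is the well-known argument of \cite{BI}. It is needed only for the levels outside $J$.
\begin{lemma}\label{tree}
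Let $G^0$ and $G^1$ be DNFs of width at most $w$ that are never both true. Some decision tree of depth at most $w^2$ outputs $v$ whenever $G^v$ is true.
\end{lemma}
\begin{proof}
If $G^1$ has no terms, output $0$. Otherwise, if $G^0$ has no terms, output $1$. In the remaining case, query the variables of one term of $G^1$, restrict both DNFs by the answers, and repeat. Every term of $G^0$ contradicts every term of $G^1$, so each round shortens all surviving terms of $G^0$. Hence there are at most $w$ rounds.
\end{proof}

\subsection{Blocks}\label{blocks}
We store a bit as the parity of the last non-empty row of a matrix, and we iterate this encoding.

\begin{defi}[Blocks and values]
Let $\pi$ be a string, $d\geq0$, $m\geq1$, and $W=2^m$.
\begin{itemize}
\item The \emph{block} with \emph{root} $\pi$, \emph{height} $d$ and \emph{parameter} $m$ is the set of strings $\pi z$ with $|z|=3md$. Their common length is the \emph{length} of the block.
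\item For $0\leq s\leq d$, its \emph{nodes of height $s$} are the strings $\pi z$ with $|z|=3m(d-s)$.
\item A node $b$ of positive height has the $W^3$ \emph{children} $bz$ with $|z|=3m$. We arrange these in $W^2$ \emph{rows}, numbered from $1$, and $W$ \emph{columns}.
\item Relative to $A$, a node of height $0$ has \emph{value} $1$ if it is in $A$, and $0$ otherwise. The value of any other node is the number, modulo $2$, of the last row that contains a child of value $1$. It is $0$ if there is no such row.
\end{itemize}
The value of a block is the value of its root.
\end{defi}
By induction on the height, a block can be filled so as to have either value.

\begin{lemma}\label{decode}
For fixed $s$, the value of a node $b$ of height $s$ and parameter $m$ can be computed from $(b,1^m)$ in $\Delta_{s+1}^A$.
\end{lemma}
\begin{proof}
This is clear for $s=0$. If it holds for $s$, then for a node of height $s+1$, the question whether some row numbered at least $i$ contains a child of value $1$ is in $\NP^{\Delta_{s+1}^A}=\Sigma_{s+1}^A$. Binary search finds the last such row.
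\end{proof}

\begin{rem}[Related techniques]
The value of a node is Beigel's ODD-MAX-BIT function \cite{Bei} applied to the disjunctions of the rows. It plays the part of the limit in Shoenfield's limit lemma, and the whole encoding resembles iterated jump inversion (see \cite{Soa} for both). Writing answers into an oracle so that one class can read them and a weaker class cannot is a familiar device; see \cite{Ko,AIK}. So is the alternative of either spoiling a promise or exploiting that it always holds; see \cite{BI,FFKL}. Our elimination step is the identity $\NP^{\NP\cap\coNP}=\NP$ (see \cite{Sch}) at the level of formulas. The proof of Lemma \ref{fixed} is in the spirit of Razborov's proof \cite{Raz} of H{\aa}stad's switching lemma \cite{Has}.
\end{rem}

\section{Random singletons and certificates}\label{cert}
\subsection{Introduction}
In this section, we fill the children of a node at random, leaving one child undetermined, so that the node can still take either value. The usual random restrictions fix the values of most gates. That is not an option here, since \emph{every} stored answer must remain free to be correct. We show that a narrow DNF in the children, when false, is false because of few nodes. We treat in turn:
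\begin{itemize}
\item a single node (Section \ref{one}),
\item many nodes whose values are chosen in advance (Section \ref{many}),
\item many nodes whose values may depend on earlier random choices (Section~\ref{adapt}).
\end{itemize}
Throughout this section $w\geq 1$, and nodes have infinitely many rows. The rows beyond $W^2$ are dealt with in Lemma \ref{valid}.

\subsection{A single node}\label{one}
Each row will be empty or a random singleton.
\begin{defi}[Seeds]\label{seed}
A \emph{seed} for a node with $W$ columns consists of independent random variables $g,r_1,r_2,\dots$, where each $r_i$ is a uniformly chosen column and
\[
\Pr[g=i]=\pi_i:=\tfrac1W\big(1-\tfrac1W\big)^i\qquad(i\geq0).
\]
Let $x(h)$ be the $0/1$-matrix whose ones are exactly at the positions $(i,r_i)$ with $1\leq i\leq h$. For $v\in\{0,1\}$, put $x^v:=x(2g+v)$.
\end{defi}
The number of the last non-empty row of $x^v$ has parity $v$, and $x^0$ and $x^1$ differ in one entry. The following resembles the support argument. It is important that the bound is \emph{relative} to the probability that $F$ is true.

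\begin{lemma}\label{single}
Let $F$ be a DNF of width at most $w$ in the children of one node with $W\geq 8w$ columns. For $v\in\{0,1\}$, we have
\[
\Pr\big[F(x^v)=0\text{ and }F(x^{1-v})=1\big]\leq \frac{4w}{W}\Pr\big[F(x^v)=1\big].
\]
\end{lemma}
\begin{proof}
Put $\delta=w/W\leq\frac18$ and $a_h=\Pr[F(x(h))=1]$. Fix $r_1,\dots,r_h$ such that $x(h)$ satisfies $F$, and fix a satisfied term. This term remains true when the empty row $h+1$ is replaced by the singleton $\{r_{h+1}\}$, unless it mentions the position $(h+1,r_{h+1})$. Hence
\[
\Pr\big[F(x(h))=1\text{ and }F(x(h+1))=0\big]\leq\delta a_h,\qquad\text{so}\qquad a_{h+1}\geq(1-\delta)a_h.
\]
Let $E_v=\Pr[F(x^v)=1]=\sum_i\pi_ia_{2i+v}$. Then $E_1\geq(1-\delta)E_0$. Since $\pi_{i+1}\geq(1-\delta)\pi_i$, we also have
\[
\textstyle E_0\geq\sum_i\pi_{i+1}a_{2i+2}\geq(1-\delta)^2E_1 .
\]
For $v=1$, the probability in the lemma is some $D\leq\delta E_0\leq\delta E_1/(1-\delta)\leq4\delta E_1$. For $v=0$, it equals
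\[
E_1-E_0+D\leq\big((1-\delta)^{-2}-1+\delta\big)E_0\leq4\delta E_0.\qedhere
\]
\end{proof}

\subsection{Many nodes}\label{many}
Let $I$ be a finite set of nodes with independent seeds, each having \emph{at least} $W$ columns. Let $F$ be a DNF of width at most $w$ in their children. For $y\in\{0,1\}^I$, let $x^y$ assign the matrix $x_b^{y(b)}$ to the children of each $b\in I$.

\begin{defi}[Certificates]
Given the seeds, a set $H\subseteq I$ is a \emph{certificate} for $F$ at $y$ if $F(x^{y'})=0$ for every $y'$ that agrees with $y$ on $H$.
\end{defi}

\begin{lemma}\label{fixed}
Fix $y\in\{0,1\}^I$ and an integer $t\geq1$. The probability that $F(x^y)=0$ while $F$ has no certificate at $y$ of size at most $w^3(t-1)$ is at most $(24w^7t^2/W)^t$.
\end{lemma}
\begin{proof}
We may assume $W\geq8w$, as the bound is trivial otherwise. Put $\eps=4w/W$, and write $x_b=x_b^{y(b)}$ and $\tilde x_b=x_b^{1-y(b)}$. For a term $T$ of $F$, let $T_b$ be the conjunction of its literals on children of $b$, and let $\supp(T)$ be the set of $b$ for which there are such literals. Call $T$ \emph{viable} if each $T_b$ is satisfied by $x_b$ or by $\tilde x_b$. The \emph{defect} $\dft(T)$ is the set of $b$ such that $x_b$ does not satisfy $T_b$. Then $H$ is a certificate exactly if it meets the defect of every viable term. Call the seeds \emph{bad} if the event in the lemma occurs.

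\smallskip

First of all, we extract a configuration of terms from bad seeds. Fix an order on the terms of $F$ and put $H_0=\emptyset$. Among the viable terms whose defect is disjoint from $H_{i-1}$, let $T_i$ be the first one with a defect of least size. Put $H_i=H_{i-1}\cup\supp(T_i)$. We call this the \emph{greedy procedure}.

Let $\rho=w^2(t-1)+1$. For $i<\rho$ we have $|H_i|\leq w^3(t-1)$, so $H_i$ is not a certificate. Hence $T_1,\dots,T_\rho$ exist. The sizes of their defects are non-decreasing, and they lie in $\{1,\dots,w\}$ because $F(x^y)=0$. So some size $s$ occurs for at least $w(t-1)+1$ indices. Let $i_0+1$ be the first of these and put $H=H_{i_0}$. By the choice of $T_{i_0+1}$,
\begin{equation}\label{least}
\text{every viable term $T$ with $\dft(T)\cap H=\emptyset$ satisfies $|\dft(T)|\geq s$.}
\end{equation}
For each index $i$ with $|\dft(T_i)|=s$, choose $z_i\in\dft(T_i)$. Since $z_i\notin H_{i-1}$, these nodes are distinct, lie outside $H$, and do not belong to the support of any earlier term. Now repeatedly select the largest remaining index $i$, and discard all $i'$ with $z_{i'}\in\supp(T_i)$. Each selection discards at most $w$ indices, including $i$ itself. We thus obtain a set $K$ of $t$ indices with $z_{i'}\notin\supp(T_i)$ for all distinct $i,i'\in K$.

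\smallskip

Secondly, we define some events that can be estimated directly. Fix any $Z\subseteq I$, any $0\leq i_0<\rho$, and any $1\leq s\leq w$. Run the greedy procedure on the terms whose support is disjoint from $Z$, for $i_0$ steps or until it stops. Let $H^Z$ be the resulting set. For $z\in Z$, let $F_z$ be the disjunction of the terms $T_z$, taken over all terms $T$ of $F$ such that:
\begin{itemize}
\item $\supp(T)\cap Z=\{z\}$;
\item for each $b\notin Z$, the term $T_b$ is satisfied by $x_b$ or by $\tilde x_b$;
\item $\dft(T)\setminus Z$ is disjoint from $H^Z$ and has fewer than $s$ elements.
\end{itemize}
Let $E(Z,i_0,s)$ be the event that $F_z(x_z)=0$ for all $z\in Z$, while $F_z(\tilde x_z)=1$ for at least $t$ nodes $z\in Z$.

The DNFs $F_z$ depend only on the seeds outside $Z$. Condition on those seeds, and put $p_z=\Pr[F_z(x_z)=1]$. The seeds in $Z$ are independent, so Lemma \ref{single} gives
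\begin{equation}\label{event}
\Pr[E(Z,i_0,s)]\leq\sum_{Y\subseteq Z,\ |Y|=t}\ \prod_{z\in Y}\eps p_z\prod_{z\in Z\setminus Y}(1-p_z)\leq\eps^t .
\end{equation}
For the last step, note that without the factors $\eps$, the sum is the probability that exactly $t$ of the events $F_z(x_z)=1$ occur.

\smallskip

Thirdly, we connect the two. Put $Q=\rho w\leq w^3t$. Choose $Z$ independently of the seeds, including each node independently with probability $q=1/(Q+1)$. Given bad seeds, take $i_0,s,H,K$ and the $z_i$ as in the first step. Since $|H_\rho|\leq Q$, we have
\[
Z\cap H_\rho=\{z_i:i\in K\}
\]
with probability at least $q^t(1-q)^Q\geq q^t/3$. Suppose that this happens. The supports of $T_1,\dots,T_{i_0}$ are then disjoint from $Z$, so the restricted greedy procedure makes the same choices, and $H^Z=H$. If $F_z(x_z)=1$ for some $z\in Z$, the corresponding term $T$ contradicts \eqref{least}. For $i\in K$, the term $T_i$ meets the three conditions for $z=z_i$, and its part on $z_i$ is satisfied by $\tilde x_{z_i}$. Hence $E(Z,i_0,s)$ occurs.

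There are $Q$ possible pairs $(i_0,s)$, so \eqref{event} yields $\Pr[\text{bad}]\cdot q^t/3\leq Q\eps^t$. Therefore
\[
\Pr[\text{bad}]\leq\big(3Q(Q+1)\eps\big)^t\leq(24w^7t^2/W)^t.\qedhere
\]
\end{proof}

\subsection{Values that depend on the seeds}\label{adapt}
A stored answer depends on the shorter strings in the oracle, and hence on their seeds. To allow for this, let $I$ be partitioned into \emph{levels} $1,\dots,L$. A function $y$ from the seeds to $\{0,1\}^I$ is \emph{adapted} if, for each $\ell$, its restriction to level $\ell$ depends only on the seeds of the levels below $\ell$.

\begin{thm}[Certificate theorem]\label{adapted}
For each $L$, there is a polynomial $P$ such that the following holds whenever $|I|\leq2^w$ and $y$ is adapted.
\begin{itemize}
\item[(a)] The probability that $F(x^y)=0$ while $\emptyset$ is not a certificate for $F$ at $y$ is at most $24Lw^7/W$.
\item[(b)] If $W\geq P(w)$, the probability that $F(x^y)=0$ while $F$ has no certificate at $y$ of size at most $P(w)$ is at most $2^{-3w}$.
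\end{itemize}
\end{thm}
\begin{proof}
Let $\alpha$ be a partial assignment of bits to nodes of levels above $\ell$. Let $F_{\ell,\alpha}$ be the disjunction of the level-$\ell$ parts of those terms $T$ of $F$ such that:
\begin{itemize}
\item the part of $T$ on levels below $\ell$ is satisfied by $x^y$;
\item for each $b$ above level $\ell$, the term $T_b$ is satisfied by $x_b^v$ for some $v$, where $v=\alpha(b)$ if the latter is defined.
\end{itemize}
Both $F_{\ell,\alpha}$ and the restriction of $y$ to level $\ell$ are determined by the seeds outside level $\ell$. After conditioning on these seeds, Lemma \ref{fixed} applies to $F_{\ell,\alpha}$.

For (b), define polynomials in $w$ by downward recursion:
\[
c_L=0,\qquad t_\ell=3w+L+(w+2)c_\ell,\qquad c_{\ell-1}=c_\ell+w^3t_\ell .
\]
Put $P=c_0+48w^7t_1^2$. For fixed $\ell$ and $\alpha$, Lemma \ref{fixed} with $t=t_\ell$ has failure probability at most $2^{-t_\ell}$. At most $(2|I|+1)^{c_\ell}\leq2^{(w+2)c_\ell}$ assignments $\alpha$ have a domain of size at most $c_\ell$. So outside an event of probability $L2^{-3w-L}\leq2^{-3w}$, the following holds for all $\ell$ and all such $\alpha$: if $F_{\ell,\alpha}(x^y)=0$, then $F_{\ell,\alpha}$ has a certificate at $y$ consisting of at most $w^3t_\ell$ nodes of level $\ell$.

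Assume this, and assume $F(x^y)=0$. By downward induction on $\ell$, we find a set $H$ of at most $c_\ell$ nodes above level $\ell$ such that
\begin{equation}\label{inv}
F(x^{y'})=0\text{ whenever $y'$ agrees with $y$ on $H$ and on all levels up to $\ell$.}
\end{equation}
For $\ell=L$, take $H=\emptyset$. Given $H$ for some $\ell\geq 1$, let $\alpha$ be the restriction of $y$ to $H$. Then \eqref{inv} says that $F_{\ell,\alpha}(x^y)=0$. Adding a certificate for $F_{\ell,\alpha}$ to $H$ gives \eqref{inv} for $\ell-1$. At $\ell=0$, the set $H$ is a certificate for $F$.

For (a), run the same induction with $t=1$ at every level. The certificates are then empty, so only the empty assignment $\alpha$ occurs, and each level fails with probability at most $24w^7/W$.
\end{proof}

\section{Eliminating the stored answers}\label{elim}
\subsection{Introduction}
In this section, we show that the stored answers do not obstruct diagonalisation. We proceed as follows.
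\begin{itemize}
\item We lay out the oracle and define the conditions from which it is built (Section \ref{cond}).
\item We fill a stretch of the oracle at random, subject to a given condition (Section \ref{worlds}).
\item We remove the stored answers from a computation, one height at a time (Section \ref{removal}).
\item We derive the two lower bounds needed for Theorem \ref{main} (Section \ref{nosim}).
\end{itemize}

\subsection{Conditions}\label{cond}
List all pairs $(M_i^0,M_i^1)$ of $\Sigma_k$-machines, for all $k\geq1$. Let $k_i$ be the value of $k$ for the $i$-th pair, and let $t_i$ be a common polynomial time bound with $t_i(n)>n$. The pair is \emph{complementary} relative to $A$ if exactly one of its machines accepts each input. We use two kinds of blocks.

\begin{defi}[Coding blocks and test blocks]~
\begin{itemize}
\item The \emph{coding block} $(i,u)$, for a string $u$, has height $k_i-1$, parameter $m=t_i(|u|)^2$, and root $1^{i+1}01^{|u|}0u1^m$.
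\item The \emph{test block} $(j,n,z)$, for $j\geq0$, $n\geq1$ and $z\in\{0,1\}^n$, has height $j$, parameter $n$, and root $01^j01^n0z$.
\end{itemize}
An oracle is \emph{admissible} if for all $j$ and $n$, the set
\[
X^A_{j,n}=\{z\in\{0,1\}^n:\text{the test block $(j,n,z)$ has value }1\}
\]
is a singleton.
\end{defi}
No root is a prefix of another, so the blocks are disjoint. The length $\lambda$ of the coding block $(i,u)$ satisfies $m\leq\lambda\leq C_im$ for a constant $C_i$. On input $u$, the machines $M_i^0$ and $M_i^1$ only query strings of length at most $\sqrt\lambda$.

\smallskip

We shall diagonalise with the languages
\[
T_j^A=\{1^n:0^n\in X_{j,n}^A\},\qquad U_j^A=\{1^n:\text{some $z\in X_{j,n}^A$ starts with }1\}.
\]
By Lemma \ref{decode}, we have $T_j^A\in\Delta_{j+1}^A$. If $A$ is admissible, then $U_j^A\in\Sigma_{j+1}^A\cap\Pi_{j+1}^A$, since either answer is verified by guessing the element of $X^A_{j,n}$.

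\begin{defi}[Conditions]
Let $\sigma$ be the restriction of an admissible oracle to the strings of length at most some $N_\sigma$, and let $S$ be a finite set of indices. For $c=(\sigma,S)$, let $[c]$ be the set of admissible oracles $A$ extending $\sigma$ such that:
\begin{quote}
for $i\in S$, every coding block $(i,u)$ of length above $N_\sigma$ has value $1$ if and only if $M_i^1$ accepts $u$ relative to $A$.
\end{quote}
We call $c$ a \emph{condition} if every pair with index in $S$ is complementary relative to every $A\in[c]$.
\end{defi}
The set $[c]$ is non-empty: take an admissible extension of $\sigma$ and correct its coding blocks in order of length. It is closed in Cantor space, as each constraint involves finitely many strings. There are two ways to strengthen a condition $c=(\sigma,S)$.
\begin{itemize}
\item[(C1)] For $A\in[c]$ and $N\geq N_\sigma$, replace $\sigma$ by the restriction of $A$ to the strings of length at most $N$.
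\item[(C2)] If the $i$-th pair is complementary relative to all $A\in[c]$, add $i$ to $S$.
\end{itemize}
In both cases, the result is a condition $c'$ with $[c']\subseteq[c]$.

\subsection{Random worlds}\label{worlds}
For the rest of Section \ref{elim}, fix a condition $c=(\sigma,S)$, an oracle $A_0\in[c]$, a height $j\geq0$, and a constant $a\geq2$. Let $n$ be large, put $N=n^a$, and let $\lambda_0$ be the common length of the test blocks $(j,n,z)$. Then $N_\sigma<n\leq\lambda_0\leq N$. The bounds $\poly(n)$ and $o(1)$ below may depend on the fixed data and on the machine under consideration, but not on any random choice.

\smallskip

The \emph{active} blocks are the $2^n$ test blocks $(j,n,z)$, together with the coding blocks $(i,u)$ with $i\in S$ whose length lies in $[\lambda_0,N]$. From now on, `node' means a node of an active block. An active block of length $\lambda$, and each of its nodes, has \emph{level} $\ell$ if
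\[
\lambda_0^{2^{\ell-1}}\leq\lambda<\lambda_0^{2^\ell}.
\]
We record three facts.
\begin{itemize}
\item The number $L$ of levels may be taken to be a constant.
\item If $(i,u)$ is active, then every active block queried by $M_i^0$ or $M_i^1$ on input $u$ has a lower level than $(i,u)$.
\item There are at most $2^{N+1}$ nodes of each height. Those of positive height have at least $W=2^{n/C}$ columns, for a constant $C$.
\end{itemize}
Give every node of positive height an independent seed.

\begin{defi}[Worlds]
For $\omega\in\{0,1\}^n$, we define an oracle $A_\omega$ and a \emph{label} for each node, treating the blocks in order of length.
\begin{itemize}
\item The root of the test block $(j,n,z)$ has label $1$ if and only if $z=\omega$.
\item The root of an active coding block $(i,u)$ has label $1$ if and only if $M_i^1$ accepts $u$ relative to $A_\omega$. This only involves shorter strings.
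\item If a node $b$ of positive height has label $v$, its children are labelled by the corresponding entries of $x_b^v$.
\item A node of height $0$ is in $A_\omega$ if and only if its label is $1$.
\item The coding blocks $(i,u)$ with $i\in S$ and length above $N$ are filled so as to have the value required in $[c]$. On all other strings, $A_\omega$ agrees with $A_0$.
\end{itemize}
For a formula $F$ whose variables are nodes, $F[\omega]$ is its value under these labels.
\end{defi}
All worlds use the \emph{same} seeds.

\begin{lemma}\label{valid}~
\begin{itemize}
\item[(a)] With probability $1-o(1)$, for all $\omega$ we have $A_\omega\in[c]$ and $X_{j,n}^{A_\omega}=\{\omega\}$.
\item[(b)] Fix $\omega$, a height $s\geq1$, and the seeds of all other heights. The labelling of the nodes of height $s$ is adapted, as a function of their seeds.
\end{itemize}
\end{lemma}
\begin{proof}
For a node with $W'$ columns, the ones of $x^0$ and $x^1$ fit into the $W'^2$ actual rows unless $g\geq W'^2/2$. This has probability at most $\exp(-W'/2)$. With probability $1-o(1)$, it happens for no node. In that case every node has its label as its value, in every world, and (a) follows.

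For (b), a label at height $s$ is determined by the label of the root and by the seeds of greater height in the same block. The label of the root is determined by $\omega$, $A_0$, and the contents of the active blocks of lower level.
\end{proof}

\subsection{The elimination theorem}\label{removal}
We first remove one layer of the encoding. Note that the non-root nodes of height $s-1$ are exactly the children of the nodes of height $s$.

\begin{lemma}\label{peel}
Let $s\geq1$. Consider a family of $2^{\poly(n)}$ DNFs $F$ of width $\poly(n)$ in the non-root nodes of height $s-1$, depending only on the seeds of height below $s$. For each $F$, there is a DNF $F^-$ of width $\poly(n)$ in the parents of the variables of $F$, depending only on the seeds of height at most $s$, such that:
\begin{itemize}
\item[(a)] for every $y$, if $F^-(y)=1$ then $F(x^y)=0$;
\item[(b)] with probability $1-o(1)$, we have $F^-[\omega]=\neg F[\omega]$ for all $F$ and $\omega$.
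\end{itemize}
\end{lemma}
\begin{proof}
Choose $w=\poly(n)$ with $w\geq N+1$ such that there are at most $2^w$ DNFs in the family, all of width at most $w$. Let $P$ be as in Theorem \ref{adapted}. For large $n$, we have $W\geq P(w)$. Let $F^-$ be the disjunction of all terms $\alpha$ of width at most $P(w)$, in the parents of the variables of $F$, such that $F(x^y)=0$ for every $y$ satisfying $\alpha$. Then (a) holds.

For (b), condition on the seeds of all heights other than $s$, which fixes the family. By Lemma \ref{valid}(b) and Theorem \ref{adapted}(b), the following fails with probability at most $2^{-3w}$ for given $F$ and $\omega$: if $F[\omega]=0$, then $F$ has a certificate of size at most $P(w)$ at the labels of world $\omega$. Nodes without a child in $F$ can be dropped from a certificate, so its existence implies $F^-[\omega]=1$. A union bound over the at most $2^{2w}$ pairs $(F,\omega)$ finishes the proof.
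\end{proof}

Next, we remove all stored answers of height below $j$. The number of quantifiers spent does not depend on the number $L$ of levels, which only affects the degrees of the polynomials.

\begin{thm}[Elimination theorem]\label{eliminate}
Let $j\geq1$. Let $\mathcal F$ be a family of $2^{\poly(n)}$ many $\Sigma_j$-formulas of width $\poly(n)$ and size $2^{\poly(n)}$, in strings of length at most $N$. For each $\Phi\in\mathcal F$, there is a DNF $\Phi^*$ of width $\poly(n)$ in the non-root nodes of height $j-1$, depending only on the seeds of height below $j$, such that with probability $1-o(1)$,
\[
\Phi(A_\omega)=\Phi^*[\omega]\qquad\text{for all $\Phi\in\mathcal F$ and all $\omega$.}
\]
\end{thm}
\begin{proof}
For an active coding block $B=(i,u)$ of height $d<j$, let $\Phi_B^v$ be the $\Sigma_{d+1}$-formula expressing that $M_i^v$ accepts $u$. Let $\mathcal G$ consist of $\mathcal F$ and all these formulas. In each of them, replace the strings outside the active blocks by their values under $A_0$. Since $c$ is a condition, Lemma \ref{valid}(a) shows that with probability $1-o(1)$, for all $\omega$, $B$ and $v$,
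\begin{equation}\label{promise}
\Phi_B^v(A_\omega)=1\quad\text{if and only if the root of $B$ has label $v$ in world $\omega$.}
\end{equation}
This is the only use of complementarity in the proof.

For $s=0,\dots,j-1$, and for each $\Sigma_k$-formula $\Phi\in\mathcal G$ with $k>s$, we construct a $\Sigma_{k-s}$-formula $\Phi_s$ with the following properties.
\begin{enumerate}
\item[(i)] Its variables are nodes of height $s$. If $\Phi=\Phi_B^v$, their levels are lower than that of $B$.
\item[(ii)] It depends only on the seeds of height at most $s$. It has width $\poly(n)$, and its size is at most that of $\Phi$.
\item[(iii)] With probability $1-o(1)$, we have $\Phi_s[\omega]=\Phi(A_\omega)$ for all such $\Phi$ and all $\omega$.
\item[(iv)] No root occurs in $\Phi_s$.
\end{enumerate}

First, we obtain formulas $\Phi_s'$ that satisfy (i)--(iii). For $s=0$, take $\Phi_0'=\Phi$. For $s>0$, note that $\Phi_{s-1}$ is a $\Sigma_{k-s+1}$-formula with $k-s+1\geq2$. Its bottom DNFs $F$ therefore occur in subformulas $\bigvee\neg F$. Apply Lemma \ref{peel} to the bottom DNFs of all these formulas at once, and replace each $\bigvee\neg F$ by the single DNF $\bigvee F^-$. The result is a $\Sigma_{k-s}$-formula $\Phi_s'$ satisfying (i)--(iii).

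Secondly, we remove the roots. A root of height $s<j$ belongs to a coding block $B$ of height $s$, as the test blocks have height $j$. For such $B$, the formulas $(\Phi_B^0)_s'$ and $(\Phi_B^1)_s'$ are DNFs. We define $(\Phi_B^v)_s$ by recursion on the level of $B$. In $(\Phi_B^v)_s'$, replace each literal `the root of $B'$ has label $v'$' by the DNF $(\Phi_{B'}^{v'})_s$, which is already defined by (i). Then multiply out to obtain a DNF. Once all levels are done, make the same substitution in the bottom DNFs of the other formulas $\Phi_s'$.

The substitution is syntactic, so it involves no further seeds. It preserves (i) and achieves (iv). By \eqref{promise} and induction on the level, it preserves (iii). If all $\Phi'_s$ have width at most $w$, then all $\Phi_s$ have width at most $w^{L+1}$. As $L$ is constant, (ii) is preserved too.

Finally, for $\Phi\in\mathcal F$, the formula $\Phi^*:=\Phi_{j-1}$ is a DNF as required.
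\end{proof}

\subsection{Two lower bounds}\label{nosim}
The first lower bound keeps the hierarchy infinite.

\begin{thm}\label{lowerA}
Let $c$ be a condition, $j\geq1$, and $M$ a $\Sigma_j$-machine. There is $A\in[c]$ relative to which $M$ does not accept $T_j^A$.
\end{thm}
\begin{proof}
Choose $a$ such that $M$ runs in time $N=n^a$ for large $n$. Let $\Phi$ express that $M$ accepts $1^n$, and let $F=\Phi^*$ be as in Theorem \ref{eliminate}. Condition on the seeds of all heights other than $j$, and apply Theorem \ref{adapted}(a) to $F$, using Lemma \ref{valid}(b). With probability $1-o(1)$, the following holds for both $\omega=0^n$ and $\omega=1^n$:
\[
\text{if $F[\omega]=0$, then $F(x^y)=0$ for every labelling $y$ of the nodes of height $j$.}
\]
The two worlds use the same seeds, so this implies $F[0^n]=F[1^n]$.

Hence, for large $n$, we can fix seeds for which $A_{0^n}$ and $A_{1^n}$ are in $[c]$, the machine $M$ gives the same answer on $1^n$ relative to both, and $1^n$ is in $T_j$ relative to the first oracle only. So $M$ errs relative to one of them.
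\end{proof}

The second lower bound deals with the levels outside $J$. Its proof ends like the treatment of $\Omega_1$ in \cite[\S3.3.3]{NS}: follow the computation on the empty set, and then place a singleton outside the support.

\begin{thm}\label{lowerB}
Let $c=(\sigma,S)$ be a condition and $j\geq0$. Assume $k_i\neq j+1$ for all $i\in S$, and let $M$ be a $\Delta_{j+1}$-machine. There is $A\in[c]$ relative to which $M$ does not accept $U_j^A$.
\end{thm}
\begin{proof}
Choose $a$ such that, for large $n$, the computation on $1^n$ involves only strings of length at most $N=n^a$. We first find a decision tree $D$ of depth $\poly(n)$ in the nodes of height $j$, depending only on the seeds of height at most $j$. With probability $1-o(1)$, it will give the answer of $M$ on $1^n$ in all worlds.

For $j=0$, take $M$ itself, answering queries outside the active blocks by $A_0$. For $j\geq1$, each possible query of $M$ is expressed by a $\Sigma_j$-formula $\Phi$. Apply Theorem~\ref{eliminate} to these formulas, and Lemma \ref{peel} to the resulting DNFs $F=\Phi^*$. Each entry of $x_b^{y(b)}$ is either constant or equal to $y(b)$, so $y\mapsto F(x^y)$ is given by a DNF $F^+$ of width $\poly(n)$. By Lemma \ref{peel}(a), $F^+$ and $F^-$ are never both true. By Lemma \ref{peel}(b), with probability $1-o(1)$ one of them is true in each world, for every query. Replacing each query of $M$ by the tree from Lemma \ref{tree} yields $D$.

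Now follow the path of $D$ on which all answers are $0$. It queries $\poly(n)$ nodes of height $j$. By the assumption on $S$, each of these is the root of a test block, or else the child of some node $b$, say in row $i$. In the second case, its label is $0$ in every world unless it lies in the column $r_i$ chosen by the seed of $b$. That seed is independent of $D$, so this has probability at most $1/W$. Thus, with probability $1-o(1)$, all non-root nodes on the path have label $0$ in all worlds.

For large $n$, fix seeds for which all of the above holds, as well as Lemma \ref{valid}(a). Choose $\omega$ and $\omega'$ with different first bits such that the path queries neither the root of $(j,n,\omega)$ nor that of $(j,n,\omega')$. Then $D$ follows this path in both worlds. So $M$ gives the same answer relative to $A_\omega$ and $A_{\omega'}$, and one of these answers is wrong.
\end{proof}

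\section{The oracle}\label{oracle}
We now combine the above results.

\begin{proof}[Proof of Theorem \ref{main}]
Start from a condition with $S=\emptyset$. List the following countably many tasks, and treat them one after the other. Here $c$ denotes the current condition.
\begin{itemize}
\item \emph{A pair $(M_i^0,M_i^1)$ with $k_i\in J$.} Suppose that relative to some $A\in[c]$, both machines or neither accept some input. Then use (C1) to fix enough of $A$ to preserve this. Otherwise, add $i$ to $S$ by (C2).
\item \emph{A $\Sigma_j$-machine with $j\geq1$.} Take $A\in[c]$ as in Theorem \ref{lowerA}. Use (C1) to preserve an input on which the machine disagrees with $T_j^A$.
\item \emph{A $\Delta_{j+1}$-machine with $j+1\notin J$.} Do the same for $U_j^A$, using Theorem \ref{lowerB}. This theorem applies because $k_i\in J$ for all $i\in S$.
\end{itemize}
The resulting sets $[c]$ form a decreasing sequence of non-empty closed subsets of Cantor space. Let $A$ be in their intersection.

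For $k\geq1$, we have $T_k^A\in\Delta_{k+1}^A\setminus\Sigma_k^A$, which proves (a). For $k\notin J$, the language $U_{k-1}^A$ is in $\Sigma_k^A\cap\Pi_k^A$ but not in $\Delta_k^A$.

Finally, let $k\in J$ and $Y\in\Sigma_k^A\cap\Pi_k^A$. Take $i$ with $k_i=k$ such that $M_i^1$ accepts $Y$ and $M_i^0$ accepts its complement, relative to $A$. This pair is complementary relative to $A$, so $i$ was added to $S$ when the pair was treated. Hence, for all but finitely many $u$, we have $u\in Y$ if and only if the coding block $(i,u)$ has value $1$. This block has height $k-1$, and its root and parameter are computable from $u$ in polynomial time. By Lemma \ref{decode}, we have $Y\in\Delta_k^A$. The inclusion $\Delta_k^A\subseteq\Sigma_k^A\cap\Pi_k^A$ holds for every oracle, so (b) follows.
\end{proof}

We close with a remark on the reach of the theorem.
\begin{rem}[Consequences and limits]
Since $J$ is arbitrary, no relativising argument derives the equality $\Delta_k^p=\Sigma_k^p\cap\Pi_k^p$, or its failure, from what happens at the other levels, even assuming that the hierarchy is infinite. When $J$ contains all levels, every class between $\Delta_k^A$ and $\Sigma_k^A\cap\Pi_k^A$ equals $\Delta_k^A$. For instance, $\P^{\NP}=\mathsf{S}_2^p=\mathsf{ZPP}^{\NP}$ then holds relative to $A$.

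The theorem does not decide the unrelativised statement \eqref{star}. Nor does it claim that every property of the arithmetical hierarchy transfers. The reduction property of $\Sigma_k^0$, for example, fails for $\Sigma_k^p$ unless the polynomial hierarchy collapses \cite{GRS}.
\end{rem}

\end{document}
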